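\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Irreducibility without Positivity Improvement]{Irreducibility without Positivity Improvement\\ for Quantum Markov Semigroups}
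\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an irreducible quantum Markov semigroup with bounded generator under which every state converges to a faithful invariant state, although a dense set of states never becomes faithful. This answers a question of Fagnola and Girotti.
\end{abstract}

\maketitle

\section{Introduction}

The Markovian evolution of an open quantum system is given by a semigroup of completely positive maps on the trace class operators. A basic problem is to determine how the support of a state spreads under such a semigroup. For Markov chains in continuous time the answer is L\'evy's dichotomy: a transition probability is either identically zero or strictly positive at all positive times, see \cite{anderson}. An irreducible chain therefore gives full support to every initial distribution at once. The corresponding property of a quantum Markov semigroup, that every state is faithful at every positive time, is called positivity improvement.

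Irreducibility implies positivity improvement if the Hilbert space has finite dimension \cite[Prop.\ 7.5]{wolf}. It also does so if the generator is bounded and the span of the Lindblad operators is self-adjoint \cite[Thm 5.9]{fg}; see \cite{hachicha} and \cite{afp} for related criteria. In the other direction, Fagnola and Girotti \cite[Ex.\ 5.10]{fg} give an irreducible semigroup that is not positivity improving. Its generator is unbounded and it has no invariant state. They ask whether the implication holds for all bounded generators \cite[\S 5.3]{fg}, and they also record it as unknown for semigroups with an invariant state \cite[Fig.\ 2]{fg}.

We answer both questions in the negative by a single example. It has two bounded Lindblad operators and no Hamiltonian, and all states converge in trace norm to the same faithful state. Nevertheless, for a dense set of initial states the evolved state has an infinite-dimensional kernel at every time. We note that positivity improvement appears in \cite[\S 2]{bbpp} in connection with a list of conditions stated to be equivalent to irreducibility. By our example, no condition that requires each state to become faithful at some time can be equivalent to irreducibility in infinite dimensions.

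On diagonal states our semigroup is a positive recurrent Markov chain. The zeros are produced by interference: we cancel each path of the chain against a copy along which all jump rates are raised by the same small constant. The copy has a larger amplitude than the original. This gain allows us to cancel paths of all lengths with square summable coefficients while the rates stay bounded.

\medskip
Section \ref{sec:support} describes the support of an evolved state and shows what remains of L\'evy's theorem for irreducible semigroups with bounded generator. The kernel is either trivial or infinite-dimensional, and it is trivial if all states converge uniformly to a faithful state. The example is constructed in Section \ref{sec:main}, which ends with our main result, Theorem \ref{thm:main}, and its corollary.

\section{Supports and invariant subspaces}
\label{sec:support}

Let $\cH$ be a separable complex Hilbert space whose inner product is linear in the second argument. A \emph{state} is a positive operator $\rho$ of trace one. Its \emph{support} is $\supp\rho=(\ker\rho)^\perp$, and $\rho$ is \emph{faithful} if $\ker\rho=\{0\}$. We write $\norm{\cdot}_1$ for the trace norm.

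We consider norm continuous semigroups $\cT=(T(t))_{t\geq0}$ of completely positive, trace preserving maps on the trace class. By Lindblad's theorem \cite{lindblad}, these are the semigroups $T(t)=e^{t\cL}$ with
\begin{equation}\label{eq:generator}
\cL\rho=G\rho+\rho G^*+\sum_k L_k\rho L_k^*,
\end{equation}
where $G$ and the at most countably many \emph{Lindblad operators} $L_k$ are bounded and
\begin{equation}\label{eq:conservative}
G+G^*+\sum_k L_k^*L_k=0
\end{equation}
in the strong operator topology. The Hamiltonian vanishes if $G=G^*$. In what follows, $\cT$ is always of this form.

\begin{defn}
The semigroup $\cT$ is \emph{irreducible} if there is no closed subspace $\{0\}\neq M\neq\cH$ such that $\supp\rho\subset M$ implies $\supp T(t)\rho\subset M$ for all $t\geq0$. It is \emph{positivity improving} if $T(t)\rho$ is faithful for every state $\rho$ and every $t>0$.
\end{defn}

Two known facts about irreducibility will be needed.

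\begin{thm}\label{thm:known}
\begin{enumerate}[(a)]
\item The semigroup $\cT$ is irreducible if and only if $\{0\}$ and $\cH$ are the only closed subspaces invariant under $G$ and all $L_k$.
\item If $\cT$ is irreducible and has an invariant state $\sigma$, then $\norm{T(t)\rho-\sigma}_1\to0$ as $t\to\infty$ for every state $\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is \cite[Prop.\ 2.5 and 2.6]{fg}. Part (b) is proved in \cite[\S 5]{fg}; see also \cite{frigerio}.
\end{proof}

For $z\in\C$ we put $L_k(z)=e^{-zG}L_ke^{zG}$, and we denote by $\cA$ the norm closed unital algebra generated by all $L_k(z)$. This algebra need not be self-adjoint. It satisfies $e^{-zG}\cA e^{zG}=\cA$, and differentiation gives $[G,\cA]\subset\cA$. For a state $\rho$, let $K_\rho$ be the smallest closed $\cA$-invariant subspace containing $\supp\rho$.

The following formula is known, see \cite{hachicha} and \cite{fg}. We include its short proof.

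\begin{lemma}\label{lem:support}
For every state $\rho$ and every $t>0$ we have $\supp T(t)\rho=e^{tG}K_\rho$.
\end{lemma}
\begin{proof}
We regard the sum in \eqref{eq:generator} as a bounded perturbation of the first two terms. The Dyson--Phillips series reads
\[
T(t)\rho=\sum_{N=0}^\infty\ \sum_{k_1,\dots,k_N}\ \int_{0\leq z_1\leq\dots\leq z_N\leq t}e^{tG}V_k(z)\,\rho\,V_k(z)^*e^{tG^*}\,\dx z,
\]
where $V_k(z)=L_{k_N}(z_N)\cdots L_{k_1}(z_1)$. The integrands are positive and continuous. Hence $\eta\in\ker T(t)\rho$ if and only if
\[
\ip{\eta}{e^{tG}V_k(z)\xi}=0
\]
for all $\xi\in\supp\rho$, all $N$ and $k_1,\dots,k_N$, and all $z$ in the domain of integration. The left-hand side is entire in $z$, and the domain has nonempty interior in $\R^N$. The condition therefore extends to all $z\in\C^N$, and it says that $\eta\perp e^{tG}K_\rho$.
\end{proof}

Thus $\cT$ is positivity improving if and only if $\cA$ has no nontrivial closed invariant subspace. Moreover, if $K$ is a closed $\cA$-invariant subspace, then so is $e^{sG}K$ for every $s\in\R$. By Lemma \ref{lem:support},
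\begin{equation}\label{eq:moving}
\supp\rho\subset e^{sG}K\quad\Longrightarrow\quad\supp T(t)\rho\subset e^{(s+t)G}K\quad\text{for all }t\geq0.
\end{equation}

The next theorem shows that, for irreducible $\cT$, a nontrivial subspace of this kind cannot have finite codimension. It contains the finite-dimensional result mentioned in the introduction. A related theorem on Lie ideals of operator Lie algebras is due to Kissin, Shulman and Turovskii \cite{kst}.

\begin{thm}\label{thm:zeroinfinity}
Let $\cT$ be irreducible and let $\rho$ be a state. Then either $T(t)\rho$ is faithful for all $t>0$, or $\dim\ker T(t)\rho=\infty$ for all $t\geq0$.
\end{thm}
\begin{proof}
We have $K_\rho^\perp\subset\ker\rho$ and, by Lemma \ref{lem:support}, $\ker T(t)\rho=e^{-tG^*}K_\rho^\perp$ for $t>0$. So it suffices to derive a contradiction from $0<\dim K_\rho^\perp<\infty$.

The space $K_\rho^\perp$ is invariant under the algebra $\cB=\{A^*:A\in\cA\}$. Choose a minimal nonzero $\cB$-invariant subspace $F\subset K_\rho^\perp$ and let $n=\dim F$. Each $F_z=e^{zG^*}F$ is again a minimal invariant subspace. By Burnside's theorem, every linear map on $F_z$ is the restriction of an element of $\cB$. For $B\in\cB$ the function
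\[
z\mapsto\tr(B|_{F_z})=\tr\big(e^{-zG^*}Be^{zG^*}|_F\big)
\]
is entire and bounded by $n\norm{B}$, hence constant. If $B|_F=0$, it follows that $\tr(CB|_{F_z})=0$ for all $C\in\cB$, so that $B|_{F_z}=0$ for all $z$. The closed span of the spaces $F_z$ is invariant under $G^*$ and all $L_k^*$. It equals $\cH$ by Theorem \ref{thm:known}(a), and thus $B=0$. Consequently $\cB$, and with it $\cA$, is isomorphic to the matrix algebra $M_n$.

Using matrix units of $\cA$, we find a Hilbert space $\cH'$ and a bounded invertible operator $U\colon\C^n\otimes\cH'\to\cH$ with $U^{-1}\cA U=M_n\otimes I$. The derivation $[G,\cdot\,]$ of $\cA$ is inner, as is every derivation of $M_n$. Hence
\[
\tilde G=U^{-1}GU=G_1\otimes I+I\otimes G_2,\qquad \tilde L_k=U^{-1}L_kU=l_k\otimes I
\]
with $G_1,l_k\in M_n$ and a bounded operator $G_2$ on $\cH'$. With $W=U^*U$, equation \eqref{eq:conservative} becomes
\begin{equation}\label{eq:weighted}
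\tilde G^*W+W\tilde G+\sum_k\tilde L_k^*W\tilde L_k=0.
\end{equation}
Since $W$ is positive and invertible, $\sum_kl_k^*l_k$ converges. The map
\[
x\mapsto G_1x+xG_1^*+\sum_kl_kxl_k^*
\]
generates a positive semigroup on $M_n$. By the Perron--Frobenius theorem it has a nonzero eigenvector $\tau\geq0$ with a real eigenvalue $\lambda$. Define a positive invertible operator $W'$ on $\cH'$ by $\tr(W'y)=\tr(W(\tau\otimes y))$ for trace class operators $y$. Testing \eqref{eq:weighted} against $\tau\otimes y$, we obtain
\[
G_2^*W'+W'G_2+\lambda W'=0.
\]
Thus $G_2+\lambda/2$ is skew-adjoint for an equivalent inner product on $\cH'$. If $\dim\cH'>1$, then $G_2$ has a nontrivial closed invariant subspace $M'$, and $U(\C^n\otimes M')$ contradicts irreducibility. So $\dim\cH'=1$. But then $\cA$ contains every operator on $\cH$, which contradicts $K_\rho^\perp\neq\{0\}$.
\end{proof}

The second alternative is excluded by sufficiently strong convergence to equilibrium.

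\begin{prop}\label{prop:fast}
Let $\sigma$ be a faithful state.
\begin{enumerate}[(a)]
\item If $\norm{T(t)\rho-\sigma}_1\to0$ uniformly over all states $\rho$, then $\cT$ is positivity improving.
\item Let $G=G^*$, and let $\rho$ be a state with $\norm{T(t)\rho-\sigma}_1\leq Ce^{-2\gamma t}$ for some $C,\gamma>0$ and all $t\geq0$. Then $T(t)\rho$ is faithful for all $t>0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $K\neq\{0\}$ be a closed $\cA$-invariant subspace with orthogonal projection $Q$. For each $t>0$ choose a state $\rho_t$ supported in $e^{-tG}K$. By \eqref{eq:moving}, $T(t)\rho_t$ is supported in $K$. Hence
\[
\tr(\sigma(I-Q))\leq\norm{\sigma-T(t)\rho_t}_1\to0 .
\]
As $\sigma$ is faithful, $K=\cH$.

(b) Suppose that $K_\rho^\perp$ contains a unit vector $\phi$. Let $E$ be the spectral measure of $-G$ and let $b$ be the largest point in the support of $\ip{\phi}{E(\cdot)\phi}$. The vector $\phi_t=e^{-tG}\phi$ lies in $\ker T(t)\rho$, so
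\[
\norm{\sigma^{1/2}\phi_t}^2=\ip{\phi_t}{(\sigma-T(t)\rho)\phi_t}\leq Ce^{2(b-\gamma)t}.
\]
For $\xi\in\cH$ consider the complex measure $m=\ip{\sigma^{1/2}\xi}{E(\cdot)\phi}$. For $\operatorname{Re}z>b$ we have
\[
\int\frac{\dx m(\lambda)}{z-\lambda}=\int_0^\infty e^{-tz}\ip{\xi}{\sigma^{1/2}\phi_t}\,\dx t,
\]
and the right-hand side is holomorphic for $\operatorname{Re}z>b-\gamma$. By Stieltjes inversion, $m$ vanishes on $(b-\gamma,\infty)$. Since $\sigma^{1/2}$ has dense range, $E((b-\gamma,\infty))\phi=0$. This contradicts the choice of $b$.
\end{proof}

\section{Relaxation without positivity improvement}
\label{sec:main}

Our example is built from a directed graph with edges of two colours.

\begin{defn}
A \emph{network} consists of a countable set $X$, a bounded \emph{rate function} $r\colon X\to[1,\infty)$, and two injective maps $s_k\colon D_k\to X$, $k=1,2$, whose domains satisfy $D_1\cup D_2=X$. For $x\in D_k$ we call $x\to s_k(x)$ an \emph{edge of colour $k$}. The number of edges leaving $x$ is denoted by $d(x)\in\{1,2\}$.
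\end{defn}

Let $(e_x)_{x\in X}$ be the standard basis of $\ell^2(X)$. We associate with a network the operators
\begin{equation}\label{eq:operators}
Ge_x=-\frac{r(x)}2\,e_x,\qquad
L_ke_x=\begin{cases}\sqrt{r(x)/d(x)}\;e_{s_k(x)},&x\in D_k,\\ 0,&x\notin D_k.\end{cases}
\end{equation}
Since $s_k$ is injective, $L_k$ is bounded and $L_1^*L_1+L_2^*L_2=-2G$. So \eqref{eq:conservative} holds and the Hamiltonian is zero.

For a path $p=(x_0,\dots,x_N)$ of length $N$ and for $z\in\C^N$ we put
\begin{equation}\label{eq:weight}
w_z(p)=\prod_{i=1}^N\sqrt{\frac{r(x_{i-1})}{d(x_{i-1})}}\;\exp\Big(\frac{z_i}2\big(r(x_i)-r(x_{i-1})\big)\Big).
\end{equation}
For real-valued $\phi,\psi\in\ell^2(X)$ it follows from \eqref{eq:operators} that
\begin{equation}\label{eq:pathsum}
\ip{\phi}{L_{k_N}(z_N)\cdots L_{k_1}(z_1)\psi}=\sum_p\psi(x_0)\,\phi(x_N)\,w_z(p),
\end{equation}
where $p$ runs over the paths with successive colours $k_1,\dots,k_N$. The exponentials in \eqref{eq:weight} do not change when the same constant is added to all rates along $p$. The construction rests on this observation.

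\medskip
We define networks $X_0\subset X_1\subset\cdots$ inductively. Let $X_0=\Z$ with
\[
s_1(n)=n+1\quad(n\in\Z),\qquad s_2(j)=-j\quad(j>0\text{ odd}),
\]
and with rates $r(0)=1$ and $r(n)=2$ for $n\neq0$. Put $J_0=0$. In step $N\geq1$ we shall add a finite set $C_N$, some of whose vertices are called entrances and exits, and we shall choose an integer $J_N\geq16^N$.

Suppose that $X_{N-1}=\Z\cup C_1\cup\dots\cup C_{N-1}$ has been constructed. Let
\[
I_N=\{m:1\leq m<N,\ J_m\leq N\},
\]
and let $S_N$ consist of the vertex $-1$ and the entrances of all $C_m$ with $m\in I_N$. To each path $(x_0,\dots,x_n)$ in $X_{N-1}$ with $x_0\in S_N$ and $0\leq n\leq N$ we assign the pair $(x_n,\nu)$, where $\nu$ is the multiset of the $n$ numbers $r(x_0),\dots,r(x_{n-1})$. We let $C_N$ be the set of all pairs obtained in this way, regarded as new vertices. Different paths may give the same pair. The \emph{entrances} of $C_N$ are the pairs $(x,\emptyset)$ with $x\in S_N$. Its \emph{exits} are the pairs $(x,\nu)$ with $|\nu|=N$, counting multiplicities. On $C_N$ we define
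\begin{equation}\label{eq:copy}
\begin{aligned}
r(x,\nu)&=r(x)+N^{-1/2},\\
s_k(x,\nu)&=\big(s_k(x),\,\nu+\{r(x)\}\big)\quad\text{if $|\nu|<N$ and $s_k(x)$ is defined in $X_{N-1}$.}
\end{aligned}
\end{equation}
To attach $C_N$, choose an integer
\[
J_N\geq\max\{16^N,\ 2J_{N-1},\ 2|C_N|\}
\]
and an injective map $v\mapsto j_v$ from $C_N$ into the even integers in $[J_N,2J_N)$. Then put
\begin{equation}\label{eq:attach}
s_2(j_v)=v\quad\text{for each entrance }v,\qquad s_2(v)=-j_v\quad\text{for each exit }v.
\end{equation}

This defines $X_N=X_{N-1}\cup C_N$. Every vertex has an outgoing edge, and the maps $s_k$ are still injective. Indeed, $s_k(x,\nu)$ in \eqref{eq:copy} determines first $x$ and then $\nu$, and it is never an entrance. The integers used in \eqref{eq:attach} are even, and the intervals $[J_N,2J_N)$ are pairwise disjoint.

From now on, $X$ denotes the union of the $X_N$ with all their edges and rates. The next lemma shows in particular that $r$ is bounded, so that $X$ is a network. We write
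\[
Y_N=\{n\in\Z:n<N\}\cup\bigcup_{m\in I_N}C_m .
\]

\begin{lemma}\label{lem:rates}
Let $N\geq1$.
\begin{enumerate}[(a)]
\item Every path in $X$ of length at most $N$ that starts in $S_N$ stays in $Y_N$. The edges leaving a vertex of $Y_N$ are the same in $X$ and in $X_{N-1}$.
\item We have $1<r(x)<4$ for all $x\in X\setminus\{0\}$, and $r$ takes at most $2N^{1/4}$ values on $Y_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The only edge that ends at an integer $n\geq0$ is $n-1\to n$. Hence a path starting in $S_N$ needs at least $n+1$ steps to reach $n$. A set $C_m$ can be entered only from an integer that is at least $J_m$. If this happens within $N$ steps, then $m<J_m<N$ and so $m\in I_N$. Finally, an edge added in a step $m\geq N$ starts in $C_m$ or at an integer that is at least $J_m>N$. It therefore does not start in $Y_N$.

(b) By (a), every $(x,\nu)\in C_m$ satisfies $x\in Y_m$. Induction and \eqref{eq:copy} show that each rate on $C_m$ has the form
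\begin{equation}\label{eq:rateform}
r_0+m_1^{-1/2}+\dots+m_\ell^{-1/2},
\end{equation}
where $r_0\in\{1,2\}$, $m_\ell=m$ and $m_i\in I_{m_{i+1}}$ for $i<\ell$. In particular $m_{i+1}\geq16^{m_i}\geq4m_i$, so that $m_i^{-1/2}\leq2^{1-i}$. This gives $1<r<4$ on $C_m$.

If $m\in I_N$, then the $m_i$ in \eqref{eq:rateform} are distinct positive integers not exceeding $\log_{16}N$. The rates on $\Z$ correspond to $\ell=0$. Thus $r$ takes at most $2\cdot2^{\log_{16}N}=2N^{1/4}$ values on $Y_N$.
\end{proof}

Let $\cT$ be the semigroup on the trace class of $\cH=\ell^2(X)$ given by \eqref{eq:generator} and \eqref{eq:operators}. We first establish its ergodic properties.

\begin{prop}\label{prop:ergodic}
The semigroup $\cT$ is irreducible and has a faithful invariant state.
\end{prop}
\begin{proof}
Any two integers are joined by a path in $X_0$. Each vertex of $C_N$ lies on a path from an entrance to an exit. By \eqref{eq:attach}, the graph $X$ is therefore strongly connected.

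Let $M$ be a closed subspace that is invariant under $G$, $L_1$ and $L_2$. Since $G$ is self-adjoint, the projection onto $M$ commutes with the spectral projections of $G$. By Lemma \ref{lem:rates}(b), the eigenspace of $G$ for the eigenvalue $-1/2$ is $\C e_0$. Hence $e_0\in M$ or $e_0\in M^\perp$. In the first case we apply the $L_k$ along paths starting at $0$ and obtain $e_x\in M$ for all $x$. In the second case we use that $M^\perp$ is invariant under $L_k^*$ and that $L_k^*e_{s_k(x)}$ is a nonzero multiple of $e_x$. Following paths that end at $0$ backwards, we obtain $e_x\in M^\perp$ for all $x$. So $\cT$ is irreducible by Theorem \ref{thm:known}(a).

Now consider the discrete-time Markov chain on $X$ that follows each edge leaving $x$ with probability $1/d(x)$. Started at $0$, it moves along the positive integers until it takes an edge of colour $2$ at some $j\geq1$. At each odd integer it does so with probability $1/2$. It therefore reaches a given $j$ before returning to $0$ with probability at most $2^{-\lfloor j/2\rfloor}$.

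If the chain leaves at an odd $j$, its return time to $0$ is $2j+1$. If it leaves at an even $j$, then $j\in[J_m,2J_m)$ for some $m$. In this case it enters $C_m$, reaches an exit after $m$ further steps, and jumps to an integer $-j'$ with $0<j'<2J_m\leq2j$. The return time is then
\[
j+m+2+j'\leq4j+2 .
\]
Hence the mean return time is finite. The chain thus has a strictly positive invariant probability distribution $\mu$, that is,
\[
\mu(y)=\sum_{k=1}^2\ \sum_{x\in D_k:\,s_k(x)=y}\frac{\mu(x)}{d(x)}\qquad(y\in X).
\]
By \eqref{eq:operators}, this equation says that $\cL$ annihilates the diagonal operator with entries $\mu(x)/r(x)$. After normalization this operator is a faithful invariant state.
\end{proof}

We turn to the cancellation for which the sets $C_N$ were designed.

\begin{prop}\label{prop:cancel}
There are nonzero $\phi,\psi\in\ell^2(X)$ such that $\ip{\phi}{A\psi}=0$ for all $A\in\cA$.
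\end{prop}
\begin{proof}
We define real functions $\psi$ and $\phi$ on $X$ recursively. On $\Z$, let $\psi$ be the indicator function of $\{-1\}$ and $\phi$ that of $\{0\}$. Suppose that both are defined on $X_{N-1}$. For the entrances $(x,\emptyset)$ and the exits $(x,\nu)$ of $C_N$, respectively, put
\begin{equation}\label{eq:vectors}
\psi(x,\emptyset)=\frac{\psi(x)}N,\qquad
\phi(x,\nu)=-N\phi(x)\prod_{q\in\nu}\Big(\frac q{q+N^{-1/2}}\Big)^{1/2},
\end{equation}
where the product counts multiplicities. On $C_N$, let $\psi$ vanish off the entrances and $\phi$ off the exits.

First we show that both functions are square summable. Clearly
\[
\sum_{v\in C_N}\psi(v)^2\leq N^{-2}\sum_{x\in X_{N-1}}\psi(x)^2 .
\]
By Lemma \ref{lem:rates}, the multisets occurring in $C_N$ are formed from a fixed set of at most $2N^{1/4}$ numbers in $[1,4]$. Each multiplicity lies between $0$ and $N$. For given $x$ there are hence at most $(N+1)^{2N^{1/4}}$ exits $(x,\nu)$, and
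\[
\sum_{v\in C_N}\phi(v)^2\leq\varepsilon_N\sum_{x\in X_{N-1}}\phi(x)^2,\qquad
\varepsilon_N=N^2(N+1)^{2N^{1/4}}\Big(1+\frac1{4\sqrt N}\Big)^{-N}.
\]
Since $\log(1+u)\geq4u/5$ for $0\leq u\leq1/4$, we have
\[
\log\varepsilon_N\leq2\log N+2N^{1/4}\log(N+1)-\tfrac15\sqrt N ,
\]
so $\sum_N\varepsilon_N<\infty$. It follows that
\[
\norm{\psi}^2\leq\prod_{N\geq1}(1+N^{-2})<\infty,\qquad\norm{\phi}^2\leq\prod_{N\geq1}(1+\varepsilon_N)<\infty .
\]

It remains to prove that the sum in \eqref{eq:pathsum} always vanishes. For $N=0$ this holds because $\psi$ and $\phi$ have disjoint supports. Fix $N\geq1$, colours $k_1,\dots,k_N$ and $z\in\C^N$. Let $p=(x_0,\dots,x_N)$ be a path with $\psi(x_0)\neq0$. Then either $x_0\in S_N$, or $x_0$ is an entrance of some $C_m$ with $J_m>N$.

Consider the second case. If $m>N$, then $p$ ends in $C_m$ before reaching an exit, and $\phi(x_N)=0$. If $m<N$, then $p$ reaches an exit after $m$ steps and jumps to an integer $-j$ with $j\geq J_m>N$. The only edge leaving a negative integer $n$ is $n\to n+1$. So $x_N$ is a negative integer, and again $\phi(x_N)=0$. Consequently, only paths that start in $S_N$ or at an entrance of $C_N$ contribute to \eqref{eq:pathsum}. These two families are disjoint.

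To a path $p=(x_0,\dots,x_N)$ with $x_0\in S_N$ we assign
\[
\hat p=(\hat x_0,\dots,\hat x_N),\qquad\hat x_i=\big(x_i,\{r(x_0),\dots,r(x_{i-1})\}\big)\in C_N .
\]
By Lemma \ref{lem:rates}(a) and \eqref{eq:copy}, the map $p\mapsto\hat p$ is a colour preserving bijection from the first family onto the second, and $d(\hat x_i)=d(x_i)$ for $i<N$. Moreover, $r(\hat x_i)=r(x_i)+N^{-1/2}$ for all $i\leq N$. Hence \eqref{eq:weight} gives
\[
w_z(\hat p)=w_z(p)\prod_{i=0}^{N-1}\Big(\frac{r(x_i)+N^{-1/2}}{r(x_i)}\Big)^{1/2}.
\]
Together with \eqref{eq:vectors} this yields
\[
\psi(\hat x_0)\,\phi(\hat x_N)\,w_z(\hat p)=-\psi(x_0)\,\phi(x_N)\,w_z(p).
\]
The finitely many nonzero terms in \eqref{eq:pathsum} therefore cancel in pairs. Since the products in \eqref{eq:pathsum} span a dense subspace of $\cA$, the assertion follows.
\end{proof}

The two propositions and the results of Section \ref{sec:support} now give the main theorem.

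\begin{thm}\label{thm:main}
There are bounded operators $L_1,L_2$ on a separable Hilbert space such that the semigroup $\cT$ generated by
\[
\cL\rho=\sum_{k=1}^2\Big(L_k\rho L_k^*-\frac12L_k^*L_k\rho-\frac12\rho L_k^*L_k\Big)
\]
has the following properties.
\begin{enumerate}[(a)]
\item It is irreducible and has a faithful invariant state $\sigma$. Moreover, $\norm{T(t)\rho-\sigma}_1\to0$ as $t\to\infty$ for every state $\rho$.
\item There is a pure state $\rho_0$ such that $\dim\ker T(t)\rho_0=\infty$ for every $t\geq0$. In particular, $\cT$ is not positivity improving.
\end{enumerate}
\end{thm}
\begin{proof}
Take the operators \eqref{eq:operators} of the network $X$. Part (a) follows from Proposition \ref{prop:ergodic} and Theorem \ref{thm:known}(b).

Let $\phi$ and $\psi$ be as in Proposition \ref{prop:cancel}, and let $\rho_0$ be the orthogonal projection onto $\C\psi$. Then $\phi\perp K_{\rho_0}$. By Lemma \ref{lem:support}, the nonzero vector $e^{-tG}\phi$ lies in $\ker T(t)\rho_0$ for every $t>0$. Theorem \ref{thm:zeroinfinity} now gives (b).
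\end{proof}

\begin{rem}
By Proposition \ref{prop:fast}(a), no example with a bounded generator can converge uniformly over all states. By Proposition \ref{prop:fast}(b), the orbit of $\rho_0$ cannot converge exponentially fast in any such example without Hamiltonian.
\end{rem}

Finally, the convergence in (a) forces the exceptional states to be dense.

\begin{cor}
For the semigroup of Theorem \ref{thm:main}, the states $\rho$ that satisfy $\dim\ker T(t)\rho=\infty$ for all $t\geq0$ are trace norm dense in the set of all states.
\end{cor}
\begin{proof}
Let $K=K_{\rho_0}$ and let $Q_s$ be the orthogonal projection onto $e^{sG}K$. Since $T(s)\rho_0$ is supported in this subspace,
\[
\tr(\sigma(I-Q_s))\leq\norm{\sigma-T(s)\rho_0}_1\to0\qquad(s\to\infty).
\]
As $\sigma$ is faithful, $Q_s\to I$ strongly. For an arbitrary state $\eta$, the states
\[
\eta_s=\frac{Q_s\eta Q_s}{\tr(\eta Q_s)}
\]
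are therefore defined for large $s$ and converge to $\eta$ in trace norm. By \eqref{eq:moving}, $T(t)\eta_s$ is supported in the proper closed subspace $e^{(s+t)G}K$. Its kernel is infinite-dimensional for every $t\geq0$ by Theorem \ref{thm:zeroinfinity}.
\end{proof}

\end{document}
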